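\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AGL}{\operatorname{AGL}}

\begin{document}

\title{Noether numbers of metacyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group, $\mathsf e(G)$ its largest element order, and $\beta(G)$ its Noether number over a field whose characteristic does not divide $|G|$. We prove that $\beta(G)=n+m-1$ for all but finitely many Frobenius groups $G=C_m\ltimes C_n$, where neither $m$ nor $n$ need be prime. For these groups, apart from $\AGL_1(p)$, we also determine all generalized Noether numbers, and we show that degree $n$ suffices on every module without nonzero $C_n$-fixed vectors. We deduce that every metacyclic group satisfies $\mathsf e(G)\le\beta(G)\le C\,\mathsf e(G)$ with an absolute constant $C$.
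\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\F$ a field whose characteristic does not divide $|G|$. For a finite dimensional $G$-module $V$, let $\beta_k(G,V)$ be the top degree of $\F[V]^G_+/(\F[V]^G_+)^{k+1}$, and put $\beta_k(G)=\sup_V\beta_k(G,V)$. Thus $\beta(G,V)=\beta_1(G,V)$ is the largest degree needed to generate the invariants. One calls $\beta(G)=\beta_1(G)$ the Noether number of $G$. We write $\mathsf e(G)$ for the largest order of an element, and $\mathsf d(G)$ for the small Davenport constant, the maximal length of a product-one free sequence over $G$.

The bound $\beta(G)\le|G|$ is due to Noether in characteristic zero and to Fleischmann \cite{Fl} and Fogarty \cite{Fo} in general. For abelian groups $\beta(G)=\mathsf d(G)+1$ \cite{Sch}. In particular, an abelian group of rank at most two has $\mathsf e(G)\le\beta(G)<2\mathsf e(G)$. Much less is known about the nonabelian counterparts of these groups, the metacyclic groups; see \cite{CDG} for a survey.

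Pawale conjectured that the nonabelian group $C_q\ltimes C_p$, with $p,q$ prime, has Noether number $p+q-1$ (see \cite{W}). The case $q=2$ was settled in \cite{Sch,Se} and the case $q=3$ in \cite{C}. Cziszter and Domokos \cite{CD1} gave upper bounds for all $q$. Heged\H us, Mar\'oti and Pyber \cite{HMP} proved $\beta(C_m\ltimes C_p)\le pm^{0.9}$ for every faithful action. Han and Zhang \cite{HZ} proved $\beta(C_m\ltimes C_n)=n+m-1$ when $m\mid n$, and proposed this formula for all $m$ and $n$. The direct product $C_2\times C_3$ shows that a condition on the action is needed, so we state their conjecture as follows.

\begin{conjecture}\label{conj}
If $C_m$ acts faithfully on $C_n$, then $\beta(C_m\ltimes C_n)=n+m-1$.
\end{conjecture}

Brescia \cite{B} recently proved that $\mathsf d(C_m\ltimes C_n)=n+m-2$ for faithful actions. Hence the conjecture says that these groups satisfy $\beta(G)=\mathsf d(G)+1$.

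The group $C_m\ltimes C_n$ with $m,n\ge2$ is a Frobenius group if no nonidentity element of $C_m$ fixes a nonidentity element of $C_n$. Every prime divisor of $n$ is then $1$ modulo $m$, and $n=m+1$ holds only for the affine groups $\AGL_1(p)$. Our main result is the following.

\begin{theorem}\label{thm1}
There is an absolute constant $n_0$ such that the following hold for every Frobenius group $G=C_m\ltimes C_n$ with $n\ge n_0$.
\begin{enumerate}
\item $\beta(G)=n+m-1$.
\item If $n\ne m+1$, then $\beta_k(G)=kn+m-1$ for all $k\ge1$.
\item If $n\ne m+1$ and $V^{C_n}=0$, then $\beta(G,V)\le n$.
\end{enumerate}
\end{theorem}

For example, let $G\ne\AGL_1(p)$ be a solvable transitive permutation group of prime degree $p\ge n_0$. By (3), its invariants on any number of copies of the permutation module are generated in degree at most $p$. The theorem also settles Conjecture \ref{conj} for many groups that are not Frobenius groups.

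\begin{theorem}\label{thm2}
Let $G=C_m\ltimes C_n$ with faithful action, and let $p\ge n_0$ be a prime.
\begin{enumerate}
\item If $C_m$ acts faithfully on a subgroup of $C_n$ of order $p\ne m+1$, then $\beta_k(G)=kn+m-1$ for all $k\ge1$.
\item If $n$ is a power of $p$, then $\beta(G)=n+m-1$.
\end{enumerate}
\end{theorem}

Finally, we determine the Noether number of every metacyclic group, split or not, up to an absolute constant factor.

\begin{theorem}\label{thm3}
There is an absolute constant $C$ such that every finite metacyclic group satisfies
$$\mathsf e(G)\le\beta(G)\le C\,\mathsf e(G).$$
\end{theorem}

Our starting point is the rewriting method of Cziszter and Domokos \cite[Section 2]{CD1}, which extends G\"obel's algorithm: modulo invariants, a zero-sum factor of a monomial can be replaced by minus the sum of its other conjugates under $C_m$. We show that many disjoint zero-sum factors give many choices of conjugates, and that these choices produce still more zero-sum factors. Iteration gives a contradiction unless $n$ is prime and $m>n/4$. That range is treated by applying a theorem of Savchev and Chen to the characters of $C_m$.

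\section{Preliminaries}

Extending the field does not change $\beta_k(G)$ or $\beta_k(G,V)$, so we assume that $\F$ is algebraically closed. We first collect the known results that we need.

\begin{lemma}\label{known}
Let $K$ be a subgroup and $N$ a normal subgroup of $G$.
\begin{enumerate}
\item $\beta(K)\le\beta(G)$, $\beta(G/N)\le\beta(G)$ and $\beta_k(G)\le k\beta(G)$.
\item $\beta_k(G)\le\beta_{k[G:K]}(K)$ and $\beta_k(G)\le\beta_{\beta_k(G/N)}(N)$.
\item $\beta_k(C_m\ltimes C_n)\ge kn+m-1$ for every action.
\item $\beta_k(C_m\ltimes C_m)\le km+m-1$ for every action.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) see \cite[Section 1]{CD1}. Part (3) is a case of a lower bound from \cite{CD2}, quoted in \cite[Lemma 5.5]{HZ}. Part (4) is \cite[Lemma 5.6]{HZ}.
\end{proof}

For a sequence $S$ over $\Z_n=\Z/n\Z$, let $\Sigma(S)$ be the set of its subsums, including the empty sum.

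\begin{lemma}\label{add}~
\begin{enumerate}
\item If the concatenation $S$ of $S_1,\dots,S_t$ is zero-sum free, then $|\Sigma(S)|-1\ge\sum_i(|\Sigma(S_i)|-1)$.
\item A zero-sum free sequence over $\Z_n$ with all multiplicities at most $M$ has length at most $3\sqrt{Mn}$.
\item If $n$ is prime and $S$ consists of at least $8\sqrt n$ distinct nonzero residues, then $\Sigma(S)=\Z_n$.
\item A product-one free sequence of length $k>m/2$ in a cyclic group of order $m$ has the form $\chi^{c_1},\dots,\chi^{c_k}$, where $\chi$ is a generator, $c_i\ge1$ and $\sum c_i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 5.3.1]{GH}, part (3) is due to Erd\H os and Heilbronn \cite{EH}, and part (4) to Savchev and Chen \cite{SC}. By Olson \cite{O}, a zero-sum free set of size $s$ has at least $s^2/9$ nonzero subsums. Splitting a sequence into $M$ sets and using (1) gives (2).
\end{proof}

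Until the end of Section 4, $H\le\Z_n^\times$ is a cyclic group of order $m\ge2$, with $m\ne0$ in $\F$, such that $h-1$ is a unit for every $h\in H\setminus\{1\}$. Thus $H$ acts freely on $\Z_n\setminus\{0\}$. The next lemma is a standard second moment estimate.

\begin{lemma}\label{fourier}
If $Y_1,Y_2,Y_3\subset\Z_n$ have at least $y>0$ elements each, then at most $(n/y)^3$ elements $h\in H$ satisfy $0\notin Y_1+Y_2+hY_3$.
\end{lemma}

\begin{proof}
We may assume that $|Y_i|=y$. Let $U\ne\emptyset$ be the set of such $h$, and put $\widehat Y(\xi)=\sum_{x\in Y}e^{2\pi ix\xi/n}$. For $h\in U$ we have $\sum_\xi\widehat Y_1(\xi)\widehat Y_2(\xi)\widehat Y_3(h\xi)=0$, and $\xi=0$ contributes $y^3$. For $\xi\ne0$ the elements $h\xi$ are distinct, so by Parseval the mean of $|\widehat Y_3(h\xi)|$ over $U$ is at most $\sqrt{ny/|U|}$. Also $\sum_\xi|\widehat Y_1(\xi)\widehat Y_2(\xi)|\le ny$. Hence $y^3\le ny\sqrt{ny/|U|}$.
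\end{proof}

Let $(a_i)_{i\in I}$ be a finite family in $\Z_n$, and put $E=\{i\in I:a_i\ne0\}$. For $u\in H^I$ we call $u_ia_i$ the \emph{weight} of $i$. A \emph{block} of $u$ is a nonempty subset of $I$ whose weights sum to zero. To \emph{rotate} $S\subset I$ by $h\in H$ is to multiply the coordinates $u_i$, $i\in S$, by $h$. We denote the result by $h_Su$.

\begin{definition}
A nonzero function $f:H^I\to\F$ is \emph{harmonic} if
\begin{equation}\label{rel}
\sum_{h\in H}f(h_Su)=0
\end{equation}
for all $u\in H^I$ and all blocks $S$ of $u$ with $|S|\le n$. A \emph{state} of $f$ is a point $u$ with $f(u)\ne0$. A harmonic function is \emph{closed} if $I$ is a block of every state and \eqref{rel} holds for all blocks $S\ne I$.
\end{definition}

Let $B_1,\dots,B_k$ be disjoint blocks of a state $u$. Rotating them independently gives a nonzero function on $H^k$, which we expand in characters $\chi_i:H\to\F^\times$:
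\begin{equation}\label{expand}
f\big((h_1)_{B_1}\cdots(h_k)_{B_k}u\big)=\sum c(\chi_1,\dots,\chi_k)\,\chi_1(h_1)\cdots\chi_k(h_k).
\end{equation}
A tuple of characters \emph{occurs} if its coefficient is nonzero.

\begin{lemma}\label{char}
If \eqref{rel} holds for all blocks contained in $B_1\cup\dots\cup B_k$, then every tuple that occurs is product-one free. In particular $k<m$. A harmonic function has $|I\setminus E|<m$.
\end{lemma}

\begin{proof}
Applying \eqref{rel} to $\bigcup_{i\in J}B_i$ shows that the coefficients with $\prod_{i\in J}\chi_i=1$ vanish. For the last claim, each index outside $E$ is a block by itself, and $m\le n$.
\end{proof}

The product identity in the next proof is of the kind used by Fogarty and Benson for the Noether bound; see \cite[Section 1.3]{CD1}.

\begin{lemma}\label{free}
Let $K$ be a finite abelian group with $|K|\ne0$ in $\F$. Let $\phi:K^k\to\F$ be nonzero, with $\sum_{g\in K}\phi(g_Sv)=0$ for all $v$ and all nonempty $S$. If each coordinate takes at most $s\ge1$ values on the support of $\phi$, then $k\le2s-2$.
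\end{lemma}

\begin{proof}
We use induction on $s$, and may assume that $k\ge s$. Let $U$ be the set of values of the first coordinate. Fix $x\in U$, and let $g_2,\dots,g_r$ be the elements $g\ne1$ with $gx\in U$, so that $r\le s$. Write $\tau_i(g)$ for translation by $g$ in coordinate $i$. Expanding the product shows that
$$\sum_{g\in K}\tau_1(g)\prod_{i=2}^r\big(\tau_i(g)-\tau_i(g_i)\big)\phi=0.$$
When the first coordinate is $x$, only $g=1$ contributes. So $\psi=\phi(x,\cdot)\ne0$ is annihilated by $\prod_{i=2}^r(1-\tau_i(g_i))$, and in particular $r\ge2$. The same holds with any $r-1$ distinct coordinates of $\psi$.

Apply $1-\tau(g_2),1-\tau(g_3),\dots$ to distinct coordinates of $\psi$ for as long as the result can be kept nonzero. After at most $r-2$ steps we reach a nonzero function that is invariant under one element $g\ne1$ in each unused coordinate. Fix the used coordinates so that it remains nonzero. We obtain a function of at least $k-s+1$ coordinates in $K/\langle g\rangle$. It satisfies the same relations, and each coordinate takes at most $\lfloor s/2\rfloor$ values. By induction $k-s+1\le s-2$.
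\end{proof}

We shall use this lemma in the following way. Suppose that a state of a harmonic function has $k$ disjoint blocks of total size at most $n$. By Lemma \ref{free} applied to \eqref{expand}, one of these blocks admits more than $k/2$ rotations, each of which gives a state after suitable rotations of the other $k-1$ blocks. We choose one of them, \emph{freeze} that block, and repeat with the others. Thus \emph{we can freeze $\lfloor k/2\rfloor$ blocks in turn, choosing each time among more than $k/4$ rotations}. We do not control which block comes next. Weights in frozen blocks, and weights outside the $k$ blocks, do not change.

\section{On disjoint zero-sum blocks}

Let $k_0$ be an absolute constant large enough for the proof of Lemma \ref{gain}, and assume that $n$ is sufficiently large in terms of $k_0$. A family of $k$ disjoint blocks of a state is \emph{rich} if the blocks lie in $E$, their total size is at most $n$, $k\ge k_0$, and each block has size at least $nk^{-1.1}$.

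\begin{lemma}\label{start}
Let $f$ be harmonic. Suppose that $|E|=2n$, or that $f$ is closed and $n<|E|\le2n$. Then some state has a rich family.
\end{lemma}

\begin{proof}
Suppose not. Fix $\eta\in(0,1)$ and let $c>0$ be small in terms of $\eta$. Then
\begin{equation}\label{short}
\text{disjoint blocks in $E$ of size at most $cn$ have total size less than $\eta n$}
\end{equation}
in every state. Otherwise we could merge some of them into $\lfloor\eta/(2c)\rfloor$ blocks with sizes in $[cn,2cn]$, and these form a rich family.

Put $N=|E|$. For a state, let $\mu(x)$ be the number of indices in $E$ of weight $x$. Choose a state $u$ that minimizes $\|\mu\|^2=\sum_x\mu(x)^2$. Let $S\subset E$ be a block with $|S|\le n$ and multiplicity function $\nu$. Rotating $S$ by $h$ replaces $\mu$ by $\mu-\nu+h\nu$, where $(h\nu)(x)=\nu(h^{-1}x)$. So if $h_Su$ is a state, then
\begin{equation}\label{min}
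\langle h\nu,\mu-\nu\rangle\ge\langle\nu,\mu-\nu\rangle.
\end{equation}
By \eqref{rel}, this happens for some $h\ne1$. Let $a$ be a weight of maximal multiplicity $M$, and put $t=N-M$.

\smallskip
{\bf Case 1.} $t<n/20$, so that $M>0.95n$.

Let $e$ be the order of $a$. For a block of $e$ indices of weight $a$, \eqref{min} gives $et\ge e(M-e)$. Hence $e=n$ and $M\le n+t$. It follows that $N<2n$, so $f$ is closed. Multiplying all $a_i$ by a unit, we may assume that $a=1$.

Suppose that the weight $-1$ occurs. For a block $S$ with weights $1,-1$, inequality \eqref{min} fails when $h\ne\pm1$, since $2t<M-1$. So \eqref{rel} shows that $-1\in H$ and $f((-1)_Su)=-f(u)$. The new state has the same $\mu$, so the argument can be repeated. On three fixed indices, the three rotations
$$(1,1,-1)\to(-1,1,1)\to(1,-1,1)\to(1,1,-1)$$
return to $u$ and give $f(u)=-f(u)$. This is impossible, because $m$ is even and nonzero in $\F$.

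Thus the other $t$ weights are represented by integers $b\in[2,n-2]$. We claim that some block consists of $j\ge1$ of these indices and $d$ indices of weight $1$, where $2j\le d\le0.7n$. If some $b\ge0.3n$, take $j=1$ and $d=n-b$. Otherwise, note that $M+\sum b$ is a multiple of $n$ exceeding $n$, so $\sum b\ge2n-M>0.95n$. Some subsum $s$ therefore lies in $[0.3n,0.6n]$, and we take $d=n-s$. This proves the claim. As $M-d>2t$, this block satisfies
$$\langle h\nu,\mu-\nu\rangle\le dt+j(M-d)<d(M-d)\le\langle\nu,\mu-\nu\rangle$$
for all $h\ne1$, a contradiction.

\smallskip
{\bf Case 2.} $t\ge n/20$.

Fix $c\le1/100$ for which \eqref{short} holds with $\eta=1/400$, and put $\delta=c^2/16$. If $M\le\delta n$, then by Lemma \ref{add}(2) all but at most $cn$ indices of $E$ can be covered by disjoint blocks of size at most $cn$. Hence $M>\delta n$.

Choose $\lceil n/20\rceil$ disjoint pairs in $E$, each with two different weights. We can order $E$ so that partners are adjacent and every interval $J$ satisfies
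\begin{equation}\label{even}
|J\cap X|=|J||X|/N+O(n^{0.6})
\end{equation}
whenever $X$ is a weight class or the set of paired indices. To see this, give each pair and each unpaired index an independent uniform time in $[0,1]$. Apply Hoeffding's inequality to these sets $X$ and to $E$ at the times $i/n$, and take a union bound.

Consider the initial segments of sizes $0,\dots,\lfloor(1-c)n\rfloor$. For each pair within this range, consider also the set consisting of all indices before the pair and its second member. By \eqref{even} there are at least $n/50$ such pairs, so we have at least $n+n/100$ sets. Two of them of different sizes are nested. At most two have any given size, and these have different weight sums. So at least $n/100$ of the sets $D$ contain a smaller one $D'$ with the same sum. Then $D\setminus D'$ is a block.

Take a largest such $D$, then a largest one of size less than $|D'|$, and so on. This gives disjoint blocks. Each of the $n/100$ sets has its size in one of the ranges $[|D'|,|D|]$ so obtained, and such a range accounts for at most $4|D\setminus D'|$ sets. The blocks thus have total size at least $n/400$. By \eqref{short}, one of them, say $S$, has $cn<|S|\le(1-c)n$.

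Put $\theta=|S|/N\in[c/2,1-c]$. The set $S$ differs from an interval in at most four indices, so $\nu(x)=\theta\mu(x)+O(n^{0.6})$ for all $x$. Consequently
$$\langle\nu-h\nu,\mu-\nu\rangle=\tfrac12\theta(1-\theta)\|\mu-h\mu\|^2+O(n^{1.6}).$$
By \eqref{min}, some $h\ne1$ has $\|\mu-h\mu\|=O(n^{0.8})$. Hence $\mu(h^ia)\ge\delta n/2$ for $0\le i\le4/\delta+1$. Since $N\le2n$, these weights are not all distinct, so $h$ has order at most $4/\delta+1$. The orbit of $a$ under $\langle h\rangle$ sums to zero, because $h-1$ is a unit. We obtain at least $\delta n/2$ disjoint blocks of bounded size. This contradicts \eqref{short} with $\eta=\delta/2$.
\end{proof}

\begin{lemma}\label{gain}
Suppose that a state of a harmonic function has a rich family with union $R$. Then some state that agrees with it outside $R$ has at least $n^{0.9}$ disjoint blocks in $R$.
\end{lemma}

\begin{proof}
It suffices to turn a rich family of $k<n^{0.9}$ blocks into a larger one inside the same union. Put
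$$\ell=\lceil nk^{-1.1}\rceil,\qquad t=\lceil nk^{-5/4}\rceil,\qquad j=\lceil10\log k\rceil,\qquad q=\lfloor k/(6j)\rfloor.$$
Then $\ell/t\ge\min(\ell,k^{0.15}/2)\ge k^{0.01}$.

\smallskip
{\bf Step 1.} We freeze $3q$ \emph{batches} of $j$ blocks each. Within a batch we build disjoint sets $W_1,\dots,W_\ell$, initially empty, by giving each of them one index from each new block. Call $W_i$ \emph{small} if the set $Y_i$ of subsums of its weights has at most $k/16$ elements.

Since $\sum_d|Y_i\cap(Y_i+d)|=|Y_i|^2$, fewer than $2|Y_i|$ residues $d$ satisfy $|Y_i\cup(Y_i+d)|<\frac32|Y_i|$. The new block admits more than $k/4$ rotations, and these give distinct weights to any one of its indices. So for each small $W_i$, at least half of the rotations enlarge $Y_i$ by a factor of at least $3/2$. We choose a rotation that does this for at least half of the small sets.

A small set can be enlarged in this way fewer than $2.5\log k$ times. If more than $\ell/2$ sets were small at the end, there would have been more than $j\ell/4\ge2.5\ell\log k$ enlargements. So at least $\ell/2$ sets in each batch are not small.

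\smallskip
{\bf Step 2.} In each batch, form $g=\lfloor\ell/(6t)\rfloor$ disjoint \emph{cells}, each the union of $3t$ sets that are not small. We claim that either a cell contains a block of size at least $t$, or its subsets of size at least $t$ have at least $tk/32$ distinct sums.

Indeed, take a largest block in the cell, or the empty set if there is none, and suppose that its size is less than $t$. It misses at least $2t$ of the sets, and their union is zero-sum free. By Lemma \ref{add}(1), $t$ of these sets together have at least $tk/32$ subsums. Adjoining the other $t$ sets to every subset proves the claim. The alternative in the claim is preserved when the whole batch is rotated.

\smallskip
{\bf Step 3.} Each batch is itself a block. Keep $2q$ batches fixed, and freeze $\lfloor q/2\rfloor$ of the other $q$ in turn. Match each of the latter with two new fixed batches, and arrange the cells of these three batches in $g$ trios, with one cell from each batch. By Step 2 and Lemma \ref{fourier}, a trio contains a block of size at least $t$ for all but at most
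$$\big(32n/(tk)\big)^3\le32^3k^{3/4}\le q/8$$
rotations of the third batch. More than $q/4$ rotations are available, so one of them works for at least $g/2$ trios.

We obtain $k'\ge ck\ell/(t\log k)$ disjoint blocks of size at least $t$, where $c>0$ is absolute. For large $k_0$ we have $k'>k$ and
$$(k')^{1.1}t\ge(c/\log k)^{1.1}(\ell/t)^{0.1}\,k^{1.1}\ell\ge n.$$
So the new family is rich.
\end{proof}

\section{On blocks of size three}

We continue to assume that $n$ is sufficiently large. A block of size three is called a \emph{triple}.

\begin{lemma}\label{triples}
Let $n$ be prime and $f$ harmonic. Suppose that $R\subset E$ carries at least $n^{0.6}$ distinct weights in some state. Then there is a state, agreeing with it outside $R$, in which disjoint triples in $R$ cover all but fewer than $n/1000$ indices of $R$.
\end{lemma}

\begin{proof}
It suffices, when $|R|\ge n/1000$, to produce one triple while keeping $n^{0.6}$ distinct weights in the rest of $R$. We can then remove the triple and repeat. For this purpose we may shrink $R$ to size $\lceil n/1000\rceil$.

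Put $k=\lfloor n^{0.09}\rfloor$. Choose $k$ disjoint subsets of $R$, each consisting of $\lceil8\sqrt n\rceil$ indices with distinct weights. Split the rest of $R$ into $k$ parts of size at least $n/(2000k)$. By Lemma \ref{add}(3), the $i$-th part can be completed to a block from the $i$-th subset. These blocks form a rich family, so Lemma \ref{gain} gives at least $n^{0.9}$ disjoint blocks in $R$.

Freeze $J=\lceil n^{0.12}\rceil$ batches of $\lceil n^{3/4}\rceil$ blocks each. We choose the rotations so that each block adds a new weight to its batch. At least $n^{0.9}/2$ blocks remain. Keep the first two batches fixed, and take a tuple of characters that occurs for the other $J-2$ batches and the remaining blocks.

Since $m$ has $n^{o(1)}$ divisors, there are $s\ge n^{0.89}$ remaining blocks $B_1,\dots,B_s$ whose characters $\chi_1,\dots,\chi_s$ each generate the same subgroup $X\le\widehat H$. By Lemma \ref{char} we have $|X|>s$, so $[\widehat H:X]<n^{0.11}\le J-2$. Hence the characters of some nonempty collection of the $J-2$ batches have a product $\psi\in X$. Let $Z$ be the union of this collection.

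Rotate $Z$ by $h$, expand in the rotations of $B_1,\dots,B_s$, and let $\phi(h)$ be the coefficient of $(\chi_1,\dots,\chi_s)$. Because our tuple occurs, we can first rotate the $J-2$ batches and the other remaining blocks so that $\phi$ has a nonzero coefficient at $\psi$. Relation \eqref{rel} for $Z\cup\bigcup_{i\in T}B_i$ gives
\begin{equation}\label{orth}
\sum_{h\in H}\phi(h)\prod_{i\in T}\chi_i(h)=0\qquad\text{for all }T\subset\{1,\dots,s\}.
\end{equation}
Let $K$ be the common kernel of the $\chi_i$. As $\psi$ is trivial on $K$, the sum of $\phi$ over some coset of $K$ is nonzero. Let $h_0K,\dots,h_rK$ be all such cosets. If $r\le s$, then
$$\sum_{h\in H}\phi(h)\prod_{i=1}^r\big(\chi_i(h)-\chi_i(h_i)\big)\ne0,$$
since exactly the coset $h_0K$ contributes. This contradicts \eqref{orth}.

So $\phi(h)\ne0$ for more than $n^{0.89}$ elements $h$. Each of these rotations of $Z$ gives a state after suitable rotations of the $B_i$. The first two batches and $Z$ carry at least $n^{3/4}$ distinct weights each. By Lemma \ref{fourier}, all but at most $n^{3/4}$ rotations of $Z$ create a triple with one index in each of these three sets. The first batch retains more than $n^{0.6}$ distinct weights outside the triple.
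\end{proof}

\begin{proposition}\label{main}
There is an absolute constant $n_0$ such that the following hold for $n\ge n_0$ and every harmonic function $f$.
\begin{enumerate}
\item If $n\ne m+1$, then $|E|<2n$.
\item If $f$ is closed and $|I|\le n+m$, then $|I|<n+m$. If also $n\ne m+1$, then $|E|\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a counterexample. In (1) we may fix some coordinates and assume that $|E|=2n$. In (2) we have $|E|>n$, using Lemma \ref{char} if $|I|=n+m$. Lemmas \ref{start} and \ref{gain} give at least $n^{0.9}$ disjoint blocks in $E$ of total size at most $n$, so $m>n^{0.9}$ by Lemma \ref{char}. Every prime divisor of $n$ exceeds $m$, so $n$ is prime. By freezing some of the blocks we reach a state with at least $n^{0.6}$ distinct nonzero weights.

\smallskip
{\bf Step 1.} We choose a set $R$ carrying these weights. If $n\ne m+1$, then $n\ge2m+1$, and we take $R\subset E$ of size $n$. If $n=m+1$, then $f$ is closed and $|I|=2m+1$, and we take $R\subset I$ of size $2m$. In both cases $|R|\ge\max(n,2m)$, and \eqref{rel} holds for all blocks in $R$.

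Apply Lemma \ref{triples} to $R\cap E$. We get $T$ disjoint triples and $z=|R\setminus E|$ blocks of size one, where
$$3T+z>|R|-n/1000\qquad\text{and}\qquad T+z<m.$$
Hence $n<4m$ and $3T+z>1.996m$. It follows that $T+z>0.66m$ and $2T+z>1.33m$.

Take a tuple of characters that occurs for these blocks. By Lemmas \ref{char} and \ref{add}(4) it has the form $(\chi^{c_i})$, with $\chi$ a generator of $\widehat H$, $c_i\ge1$ and $\sum c_i<m$. At least $2T+z-m>0.33m$ triples have $c_i=1$. Put $w=\lfloor m/30\rfloor$, and let $Q_0$ be the union of $3w$ such triples.

There are more than $m/2$ other blocks, and their exponents have a sum $s$ with $m/2<s<m$. Every integer in $[0,s]$ is a subsum of these exponents. This holds for any $r$ positive integers with sum less than $2r$, as one sees by removing the largest and using induction.

\smallskip
{\bf Step 2.} Let $Q\subset Q_0$ and $1\le v<m$. Call a nonzero function $g:H^Q\to\F$ \emph{tight of value $v$} if $Q$ is a block of every state of $g$, if $g(h_Qu)=\chi^v(h)g(u)$, and if
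\begin{equation}\label{twist}
\sum_{h\in H}\chi^e(h)g(h_Su)=0\qquad(0\le e\le s)
\end{equation}
for all $u$ and all blocks $S\subset Q$. Such a function is harmonic.

There is a tight function of value $3w$ on $Q_0$, with a state in which our $3w$ triples are still blocks. To construct it, expand $f$ in the rotations of the other blocks from Step 1, keeping the uncovered coordinates fixed, and take the coefficient of their characters $\chi^{c_i}$. This is a function on $H^{Q_0}$. It satisfies \eqref{twist}, by \eqref{rel} for the union of $S$ with blocks whose exponents sum to $e$. Now project onto the $\chi^{3w}$-eigenspace for rotation of $Q_0$, and multiply by the indicator that $Q_0$ is a block. Both operations preserve \eqref{twist}, and the coefficient of $(\chi,\dots,\chi)$ for our triples remains nonzero.

Let $g$ be tight of value $v$, and let $Q$ be partitioned into $k$ blocks of a state. Suppose that $(\chi^{b_1},\dots,\chi^{b_k})$ occurs, where $0\le b_i<m$. By \eqref{twist}, each nonempty subsum of the $b_i$ is congruent modulo $m$ to an integer in $[1,m-s-1]$. Since $m-s-1<m/2$, induction shows that these subsums themselves lie in that interval. Therefore
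\begin{equation}\label{value}
b_i\ge1\qquad\text{and}\qquad b_1+\dots+b_k=v.
\end{equation}
We draw three conclusions.
\begin{enumerate}
\item[(a)] No state of $g$ has more than $v$ disjoint blocks. Indeed, what they leave uncovered in $Q$ is empty or a block.
\item[(b)] If $k=v$, then only $(\chi,\dots,\chi)$ occurs. So all rotations of the $k$ blocks give states.
\item[(c)] The union $Q'$ of some of the $k$ blocks carries a tight function whose value is the sum of their $b_i$, with a state in which they are still blocks. To obtain it, fix suitable rotations of the other blocks, and then project and multiply by an indicator as above.
\end{enumerate}

\smallskip
{\bf Step 3.} By (b), the $3w$ triples in $Q_0$ may be rotated arbitrarily. Divide them into groups of three. In each group choose one weight $x_1,x_2,x_3$ from each triple. Since $m>(n/m)^3$, Lemma \ref{fourier}, applied to $-Hx_1$, $Hx_2$ and $Hx_3$, lets us rotate the triples so that $x_1=x_2+x_3$. The two other indices of the first triple, together with the indices of $x_2$ and $x_3$, now form a block of size four. The remaining five indices also form a block.

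Thus some state partitions $Q_0$ into $2w$ blocks of size at least four. By \eqref{value}, at least $w$ of them have $b_i=1$. By (c), the union $Q_1$ of $w$ such blocks carries a tight function of value $w$. By (b), we can rotate these blocks so that $Q_1$ carries at least $w\ge n^{0.6}$ distinct weights. Lemma \ref{triples} then gives a state with more than
$$(4w-n/1000)/3>w$$
disjoint triples in $Q_1$, where we used $n<4m$. This contradicts (a).
\end{proof}

\section{Noether numbers for metacyclic groups}

{\sl Proof of Theorem \ref{thm1}}.
The lower bounds follow from Lemma \ref{known}(3). Identify the character group of $C_n$ with $\Z_n$, and $C_m$ with the group $H\le\Z_n^\times$ through which it acts on characters. Choose eigenvectors of $C_n$ as the variables of $P=\F[V]$. Given monomials $x_1,\dots,x_L$ of positive degree, with characters $a_1,\dots,a_L$, and a linear form $\lambda$ on $P$, put
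$$f(u)=\lambda\big((u_1x_1)\cdots(u_Lx_L)\big)\qquad(u\in H^L).$$
If $S$ is a block of $u$, then $y=\sum_{h\in H}h\big(\prod_{i\in S}u_ix_i\big)$ lies in $P^G_+$, and
\begin{equation}\label{transfer}
\sum_{h\in H}f(h_Su)=\lambda\Big(y\prod_{i\notin S}u_ix_i\Big).
\end{equation}

Suppose that $P^G$ needs a generator of degree $d>n$. Take a linear form on $P^G$ that vanishes on $(P^G_+)^2$ but not on $P^G_d$, and let $\lambda$ be its composite with the Reynolds operator. Then $\lambda$ is nonzero on some monomial of degree $d$. Write this monomial as $x_1\cdots x_L$ with $L=\min(d,n+m)$. The form $\lambda$ vanishes on $P^G_+P_+$ and on eigenvectors with nontrivial character, so $f$ is closed by \eqref{transfer}. Proposition \ref{main}(2) gives $d<n+m$, which proves (1). The $x_i$ are therefore variables. If $V^{C_n}=0$, then $|E|=d>n$, and Proposition \ref{main}(2) forces $n=m+1$. This proves (3).

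Now let $n\ne m+1$, and let $J$ be the ideal of $P$ generated by the invariants of degrees $1,\dots,n$. Suppose that a product of $L=2n+m-1$ variables lies outside $J$. Choose $\lambda$ vanishing on $J$ but not on this product. Then $f$ is harmonic by \eqref{transfer}, and $|E|\ge2n$ by Lemma \ref{char}. This contradicts Proposition \ref{main}(1). Applying the Reynolds operator, we conclude that
$$P^G_d\subset\sum_{e=1}^nP^G_eP^G_{d-e}\qquad\text{for }d\ge2n+m-1.$$
By (1) and induction on $k$, we get $P^G_d\subset(P^G_+)^{k+1}$ for $d\ge kn+m$. This proves (2).
\qed

\medskip
{\sl Proof of Theorem \ref{thm2}}.
By Lemma \ref{known}(3), only the upper bounds need proof, and we may assume that $m\ge2$. In (1), the Frobenius subgroup $C_m\ltimes C_p$ has index $n/p$. Lemma \ref{known}(2) and Theorem \ref{thm1}(2) give $\beta_k(G)\le(kn/p)p+m-1$.

In (2), write $m=qm'$, where $q<n$ is a power of $p$ and $m'\mid p-1$. The subgroup of order $q$ of $C_m$ acts trivially on the quotient of $C_n$ of order $n/q$. So $G$ has a normal subgroup $N\cong C_q\ltimes C_q$, and $G/N\cong C_{m'}\ltimes C_{n/q}$ is cyclic or a Frobenius group. By Lemma \ref{known}(2),(4) and Theorem \ref{thm1}(1),
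$$\beta(G)\le q(n/q+m'-1)+q-1=n+m-1.$$
This completes the proof.
\qed

\medskip
{\sl Proof of Theorem \ref{thm3}}.
The lower bound follows from Lemma \ref{known}(1). Say that a group $N$ has \emph{cost} $\sigma\ge2$ if $\beta_k(N)\le(k+1)\sigma$ for all $k$. If the factors of a normal series of a group $\Gamma$ have costs $\sigma_1,\dots,\sigma_r$, listed from the bottom, then Lemma \ref{known}(2) gives
\begin{equation}\label{cost}
\beta(\Gamma)\le\sigma_1\cdots\sigma_r+\sum_{i=1}^r\sigma_1\cdots\sigma_i\le3\sigma_1\cdots\sigma_r.
\end{equation}
Write $G=\langle x\rangle\langle y\rangle$, where $\langle x\rangle$ is normal of order $n$ and $y$ has order $m$. Then $G$ is a quotient of $\Gamma=C_m\ltimes C_n$, so $\beta(G)\le\beta(\Gamma)$. We construct a normal series of $\Gamma$.

\smallskip
{\bf Step 1.} As long as some prime $p$ divides both the order of the normal cyclic factor and the order of the kernel of the action, we factor out the corresponding normal subgroup $C_p\times C_p$. It has cost $p$. We arrive at $C_{m/g}\ltimes C_{n/g}$, where the kernel of the action has an order $t$ coprime to $n/g$. We factor out this central cyclic subgroup too. The costs so far have product $gt$, and the action is now faithful.

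We claim that $nt\le\mathsf e(G)$. Let $\pi$ be the set of primes dividing $n/g$. The element $y^{m/(gt)}$ has order $gt$ and acts trivially on $\langle x\rangle/\langle x^{n/g}\rangle$. An automorphism of a cyclic $p$-group that is trivial modulo $p$ has $p$-power order. So the $\pi'$-part of this element commutes with the $\pi$-part of $x$. Their orders are $n_{\pi'}t$ and $n_\pi$, so their product has order $nt$.

\smallskip
{\bf Step 2.} Consider $H\ltimes A$, with $H\ne1$ and $A$ cyclic and the action faithful. Choose $A_1\le A$ of least order $n_1$ such that $K=C_H(A/A_1)\ne1$. Then $N=KA_1$ is normal, and the quotient $(H/K)\ltimes(A/A_1)$ again has a faithful action. By minimality, $[A,h]=A_1$ for all $h\in K\setminus\{1\}$. We factor out $N$ and repeat until a cyclic group remains. If that group is nontrivial, its order is a cost for it.

Suppose that a prime $p$ divides both $n_1$ and $|A/A_1|$. Each $h\in K$ acts as a power congruent to $1$ modulo $p$, so $[A,h^p]\le A_1^p<A_1$ and $h^p=1$. Hence $|K|=p$, and $N$ contains $C_p\times C_p$ with index $n_1/p$. By Lemma \ref{known}(2),(4), $N$ has cost $n_1$.

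Otherwise $A_1$ is a direct factor of $A$ of coprime index. Then $[A_1,h]=A_1$ for $h\in K\setminus\{1\}$, so $N$ is a Frobenius group. By Theorem \ref{thm1}(2) it has cost $n_1$, with two exceptions.
\begin{itemize}
\item If $n_1<n_0$, it has cost $|N|\le n_0n_1$. This happens at most $n_0$ times, because the kernels of the Frobenius factors have pairwise coprime orders.
\item If $n_1=|K|+1\ge n_0$, it has cost $2n_1$ by Theorem \ref{thm1}(1). Here $K$ induces all automorphisms of $A_1$, so $H=K\times C_H(A_1)$. As $H$ is cyclic and $|K|$ is even, $H/K$ has odd order. So this happens at most once.
\end{itemize}
The product of all costs is therefore at most $gt\cdot2n_0^{n_0}(n/g)$. By \eqref{cost} and Step 1, $\beta(G)\le6n_0^{n_0}\mathsf e(G)$.
\qed

\section{Concluding remarks}

The constant $n_0$ is effective and independent of the field, but the proof gives a very large value. We have not settled the finitely many Frobenius groups below it, and Conjecture \ref{conj} remains open for general faithful actions.

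The groups $\AGL_1(p)$ are excluded from Theorem \ref{thm1}(2),(3) because Step 1 in the proof of Proposition \ref{main} uses the relations \eqref{rel} on a set of $2m$ indices, and $2m>n$ for these groups. By analogy with Brescia's formula for the multiwise small Davenport constants \cite{B}, we expect the following.

\begin{conjecture}
If $C_m$ acts faithfully on $C_n$, then $\beta_k(C_m\ltimes C_n)=kn+m-1$ for all $k\ge1$.
\end{conjecture}

\end{document}
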